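\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\linj}{\preceq_{\mathrm{inj}}}
\newcommand{\lfun}{\preceq_{\mathrm{fun}}}

\title[Injectivity of the affine and Scott models]{The affine relational model is injective for Multiplicative Exponential Linear Logic (and so is the Scott model, without weakenings)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relational interpretation of a proof can be made coarser in two ways: by keeping only the points whose positive multisets have their size in a set $K$, and by closing the result under subtyping rules that change multiplicities. We determine exactly when the semantics so obtained is injective for Multiplicative Exponential Linear Logic: $K$ must be infinite and no rule may decrease a multiplicity. In particular the affine model is injective and the Scott model is not. Without weakenings and $\bot$ the Scott model is injective too, and two copies of each box suffice. For the full fragment we show that separating two proof-nets of size $n$ may require more than $2^{n^{1/28}}$ copies of a box, and that no fixed finite interpretation of the propositional variables suffices.
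\end{abstract}

\maketitle

\section{Introduction}

A denotational semantics is \emph{injective} when it identifies no more proofs than cut-elimination does. For the proof-nets of Multiplicative Exponential Linear Logic ($MELL$,~\cite{ll}) the question was raised by Tortora de Falco~\cite{obs}, who answered it negatively for the coherent model and conjectured a positive answer for the multiset based relational model.

The positive multisets of a point of the relational model record how many copies of the boxes have been taken. De Carvalho and Tortora de Falco~\cite{CT} considered points with $k$ copies of every box, where $k$ exceeds the arity of every $?$-link. They proved that such a point determines a cut-free proof-structure except for the way doors are grouped into boxes, and they deduced injectivity for $MELL$ without weakenings and $\bot$. Guerrieri, Pellissier and Tortora de Falco~\cite{GPT} showed that $k=2$ is enough for connected proof-structures. The full conjecture was proved by de Carvalho~\cite{dC16,dC18}, by means of a point with one copy of every box and a point in which the numbers of copies are distinct powers of a large integer.

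These theorems assume that points are known exactly, multiplicities included. Many semantics retain less. If points are read as intersection types, one may allow an assumption to be left unused (weakening), or two equal assumptions to be merged (contraction). This gives the linear, affine, relevant and cartesian disciplines of~\cite{MPV,Oli}. The last one is that of the Scott model, the extensional collapse of the relational model~\cite{Ehr}. The coarser a semantics is, the stronger its injectivity is, so we ask how much can be forgotten.

Fix a set $K\subseteq\Nat$ and a set $\Sigma$ of rules of the form ``$a$ copies of an assumption may be replaced by $b$ copies'', in the style of the knotted rules of~\cite{HOS}. Let $\sem{R}_{K,\Sigma}$ be the closure under $\Sigma$ of the set of points of $R$ whose positive multisets have their size in $K$. We prove the following.
\begin{itemize}
\item This semantics is injective for $MELL$ \emph{if and only if} $K$ is infinite and $a\leq b$ in every rule (Theorem~\ref{thm:main}). De Carvalho's injectivity theorem is the case $K=\Nat$, $\Sigma=\emptyset$.
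\item Without weakenings and $\bot$, and provided no atom is its own dual, contraction may be allowed as well and $K$ may be any set containing some $k\geq 2$ (Theorem~\ref{thm:scott}). So the injectivity theorem of~\cite{CT} already holds in the Scott model.
\item The linear bound on $k$ in~\cite{CT} has no polynomial analogue for full $MELL$, even when different boxes may be copied different numbers of times (Proposition~\ref{prop:lower}).
\item In the typed setting, the usual assumption that variables denote infinite sets is necessary (Corollary~\ref{cor:typed}).
\end{itemize}

Section~\ref{sect:syntax} defines proof-structures and their expansions. As in~\cite{CT}, they are cut-free and untyped and need not be correct. Section~\ref{sect:exp} defines the semantics, states the results and reduces them to five propositions, which are proved in Sections~\ref{sect:key}--\ref{sect:counter}. No earlier injectivity theorem is used. The main ingredients are:
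\begin{itemize}
\item a minimality argument, which turns two inclusions up to affine subtyping into a common expansion;
\item a short reconstruction of the boxes from an expansion whose numbers of copies are distinct and lacunary. The idea of reading such numbers as digits, and of rebuilding boxes from the inside, is de Carvalho's~\cite{dC18};
\item a pair of gadgets that can be told apart only if their boxes receive many different numbers of copies. Nesting them forces these numbers to grow doubly exponentially with the depth.
\end{itemize}

\medskip
\textbf{Conventions.} Multisets are finite and written with square brackets. Their sum is $+$, and $m[\alpha]$ consists of $m$ copies of $\alpha$. Isomorphism is written $\simeq$.

\section{Syntax}\label{sect:syntax}

\subsection{Proof-structures}

\begin{defin}
A \emph{structure} consists of the following data.
\begin{itemize}
\item A finite forest. Its vertices are the \emph{ports}, and its roots, which are numbered, are the \emph{conclusions}. The children of a port are its \emph{premises}, their number is its \emph{arity}, and its parent is its \emph{target}. Each port has a sort among $\ax,1,\bot,\otimes,\parr,?,!$. Ports of sort $\ax$, $1$, $\bot$ have no premise. Ports of sort $\otimes$, $\parr$ have a left and a right premise.
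\item A partition of the $\ax$-ports into pairs, the \emph{axioms}. The two ports of an axiom are \emph{partners}.
\item A family of sets of ports, the \emph{boxes}, any two of which are nested or disjoint.
\end{itemize}
A box $b$ contains no conclusion and is closed under premises and partners. Its \emph{doors} are its ports whose target is outside $b$. One door is the unique premise of a $!$-port $o_b$, which belongs to every box strictly containing $b$. The targets of the other doors are $?$-ports. A $!$-port that is not of the form $o_b$ is \emph{open}, and must lie in no box.

A \emph{proof-structure} (PS) is a structure with no open port. A \emph{term} is a structure with no box. Isomorphisms preserve all the data.
\end{defin}

Up to presentation, these PS are the indexed PS of~\cite{CT}. A \emph{proof-net} is the PS of a cut-free proof in the sequent calculus of $MELL$, with atomic axioms and without the mix rule. A weakening is a $?$-port of arity $0$.

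The \emph{height} of a box $b$ is the largest number of boxes in a chain of nested boxes contained in $b$, with $b$ included. The boxes form a tree under inclusion once we add the set of all ports as a root, to which we give infinite height.

\subsection{Expansions}

We describe the elements of the Taylor expansion by trees of copies, following Boudes~\cite{Bou}.

\begin{defin}
An \emph{expansion} of a PS $R$ is a finite rooted tree $T$ with a map to the tree of boxes of $R$ that preserves the root and the parent relation. A node over $b$ is a \emph{copy} of $b$. An \emph{instance} of a box $b$ is a pair $i=(x,b)$, where $x$ is a copy of the parent of $b$. The \emph{copies of $i$} are the children of $x$ over $b$, and $m_i$ denotes their number.

For $j\geq0$, the \emph{$j$-level} of a port of $R$ is the smallest box of height $>j$ containing it, possibly the root. We define a structure $U_j(T)$ as follows.
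\begin{itemize}
\item Its ports are the pairs $(x,p)$ with $x$ a copy of the $j$-level of $p$. We call $x$ the \emph{home} and $p$ the \emph{origin} of $(x,p)$. Sorts, sides and the numbering of conclusions are inherited from the origins.
\item If $q$ is the target of $p$, the target of $(x,p)$ is the unique port $(y,q)$ such that $y$ is $x$ or an ancestor of $x$.
\item Its axioms and boxes are the sets of ports $\{x\}\times b$, where $b$ is respectively an axiom or a box of height $\leq j$ of $R$.
\end{itemize}
A \emph{term of $R$} is a term isomorphic to some $U_0(T)$. We write $R[k]$ for the term in which $m_i=k$ for every instance $i$.
\end{defin}

For large $j$ we have $U_j(T)\simeq R$. The open ports of $U_j(T)$ are the ports $(x,o_b)$ with $b$ of height $>j$. We identify such a port with the instance $i=(x,b)$; its premises correspond to the copies of $i$, so its arity is $m_i$.

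\begin{defin}
A \emph{morphism} $h:t'\to t$ between terms with the same number of conclusions is a map on ports such that:
\begin{itemize}
\item[(M1)] $h$ sends each conclusion to the conclusion with the same number, and the premises of $p$ to premises of $h(p)$;
\item[(M2)] if $p$ is not an $\ax$-port, then $h(p)$ has the sort of $p$; left and right premises are preserved; and if $p$ is a $!$-port, $h$ is a bijection from its premises to those of $h(p)$;
\item[(M3)] if $\{p,q\}$ is an axiom and $h(p)$ is an $\ax$-port, then $\{h(p),h(q)\}$ is an axiom.
\end{itemize}
The \emph{weight} $\|t\|$ counts the $\ax$-ports of $t$ once and its other ports twice.
\end{defin}

\begin{fact}\label{fact:weight}
Morphisms compose. If $h:t'\to t$ is an injective morphism, then $\|t'\|\leq\|t\|$, and in case of equality $h$ is an isomorphism.
\end{fact}

\begin{proof}
By (M2), only $\ax$-ports are sent to $\ax$-ports. This gives (M3) for a composite, and also the inequality. In case of equality $h$ is bijective and preserves all sorts, so it preserves the axioms by (M3).
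\end{proof}

\subsection{Connectedness}

A \emph{switching} $s$ of a PS chooses a premise for each $?$-port of nonzero arity. The graph $G_s$ has the ports as vertices. It joins partners, and it joins each port to its target unless that port is an unchosen premise of a $?$-port.

\begin{defin}
A PS is \emph{$?$-connected} if, for every switching $s$, each box induces a connected subgraph of $G_s$ and each port is connected in $G_s$ to a conclusion.
\end{defin}

\begin{fact}\label{fact:conn}
Proof-nets without weakenings and $\bot$ are $?$-connected.
\end{fact}

\begin{proof}
By induction on the sequent calculus proof, every $G_s$ is connected and induces a connected graph on each box. For contraction and promotion, observe that a conclusion of sort $?$ has degree one in $G_s$, so removing it leaves a connected graph. Types play no role in this argument.
\end{proof}

\section{Experiments}\label{sect:exp}

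\subsection{Points and subtyping}

Let $A$ be an infinite set of \emph{atoms} with an involution $\gamma\mapsto\gamma^\bot$. In~\cite{CT} the involution is the identity. We call $A$ \emph{polarized} if it has no fixed point. The set $D$ is generated by
\[
\alpha ::= \gamma \mid (\pm,\ast)\mid(\pm,\alpha,\alpha)\mid(\pm,[\alpha,\dots,\alpha])\qquad(\gamma\in A).
\]
The involution extends to $D$ by exchanging all signs.

An \emph{experiment} of a term is a map $e$ from its ports to $D$ such that:
\begin{itemize}
\item partners have dual labels;
\item a $1$-port has label $(+,\ast)$ and a $\bot$-port has label $(-,\ast)$;
\item a $\otimes$-port (resp.\ $\parr$-port) with premises $p,q$ has label $(+,e(p),e(q))$ (resp.\ $(-,e(p),e(q))$);
\item a $!$-port (resp.\ $?$-port) has label $(+,x)$ (resp.\ $(-,x)$), where $x$ is the multiset of the labels of its premises.
\end{itemize}
Its \emph{result} is the tuple of the labels of the conclusions. The experiment is \emph{generic} if all $\ax$-ports are labelled by atoms and no atom is used by two different axioms. Every term has a generic experiment.

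The relational interpretation $\sem R$ of a PS is the set of results of the experiments of its terms. For $K\subseteq\Nat$, a tuple of elements of $D$ is a \emph{$K$-point} if $m\in K$ whenever some $(+,[\alpha_1,\dots,\alpha_m])$ occurs in it.

\begin{defin}
A \emph{rule} is a pair $(a,b)\in\Nat^2$. It is \emph{decreasing} if $a>b$, and \emph{erasing} if $a>b=0$. Given a set $\Sigma$ of rules, $\preceq_\Sigma$ is the least preorder on $D$ for which the constructors are monotone and which satisfies
\[
(-,x+a[\alpha])\preceq_\Sigma(-,x+b[\alpha]),\qquad (+,x+b[\alpha])\preceq_\Sigma(+,x+a[\alpha])
\]
for all $(a,b)\in\Sigma$, all $\alpha$ and all multisets $x$. Tuples are compared componentwise. We set
\[
\sem R_{K,\Sigma}=\{r\mid r'\preceq_\Sigma r\text{ for some $K$-point }r'\in\sem R\}.
\]
\end{defin}

For $K=\Nat$, the sets of rules $\emptyset$, $\{(0,1)\}$, $\{(2,1)\}$ and $\{(0,1),(2,1)\}$ give the \emph{relational}, \emph{affine}, \emph{relevant} and \emph{Scott} interpretations. Preorder models are usually presented with a closure after each logical rule. In a cut-free proof, monotonicity allows all closures to be postponed to the end, as we have done. Since $\sem R_{K,\Sigma}$ is a function of $\sem R$, it extends to nets with cuts and is invariant under cut-elimination.

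Define $\lfun$ inductively as follows. Atoms and the elements $(\pm,\ast)$ are related only to themselves. Triples with the same sign are compared componentwise. Finally,
\begin{align*}
(-,[\alpha_i]_{i\in I})\lfun(-,[\beta_j]_{j\in J})&\iff \exists f:I\to J\ \ \forall i\ \ \alpha_i\lfun\beta_{f(i)},\\
(+,[\alpha_i]_{i\in I})\lfun(+,[\beta_j]_{j\in J})&\iff \exists f:J\to I\ \ \forall j\ \ \alpha_{f(j)}\lfun\beta_j .
\end{align*}
Define $\linj$ in the same way, with $f$ injective. Both are preorders for which the constructors are monotone. Inspecting the generators of $\preceq_\Sigma$ gives:

\begin{fact}\label{fact:rules}
If no rule of $\Sigma$ is decreasing, then $\preceq_\Sigma$ is contained in $\linj$. If no rule of $\Sigma$ is erasing, then $\preceq_\Sigma$ is contained in $\lfun$.
\end{fact}

The next lemma translates subtyping into morphisms. It is in the spirit of the homomorphism theorem for conjunctive queries~\cite{CM}.

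\begin{lem}\label{lem:morphism}
Let $r$ be the result of a generic experiment $e$ of a term $t$. Let $R'$ be a PS and let $r'\in\sem{R'}$.
\begin{itemize}
\item[(a)] If $r'\linj r$, some term of $R'$ has an injective morphism to $t$.
\item[(b)] If $r'\lfun r$ and $A$ is polarized, some term of $R'$ has a morphism to $t$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\preceq$ for the preorder in question. Let $r'$ be the result of an experiment $e'$ of $U_0(T')$. We build an expansion $T''$ of $R'$, a map of trees $g:T''\to T'$ over the tree of boxes, and a map $h$ from the ports of $U_0(T'')$ to those of $t$, such that
\[
e'(g(x),p)\preceq e(h(x,p)).
\]
We start with the root of $T''$, and define $h$ on the conclusions by (M1). Suppose $h$ is defined at a port $v=(x,p)$ that is not an $\ax$-port. Then $e(h(v))$ has the same outermost constructor and sign as $e'(g(x),p)$. As $e$ is generic, $h(v)$ has the sort of $v$. We continue according to this sort.
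\begin{itemize}
\item For $\otimes$ and $\parr$, send the two premises of $v$ to the corresponding premises of $h(v)$.
\item If $p=o_b$, the definition of $\preceq$ gives a function $f$ from the premises of $h(v)$ to those of $(g(x),o_b)$, that is, to the copies of $(g(x),b)$. For each premise $w$ of $h(v)$, give $x$ a child $y_w$ over $b$, put $g(y_w)=f(w)$, and send the corresponding premise of $v$ to $w$.
\item If $p$ is a $?$-port, the definition of $\preceq$ gives a function $f$ from the premises of $(g(x),p)$ to those of $h(v)$. Send each premise $(y,q)$ of $v$ to $f(g(y),q)$, as soon as the copy $y$ has been created.
\end{itemize}
The target of a port has the same home or an earlier one. So every port is eventually treated, and (M1) and (M2) hold. In case (a) the map $g$ is injective. Hence $h$ is injective on the premises of each port, and therefore injective.

Let $\{v,v'\}$ be an axiom such that $h(v)$ is an $\ax$-port, with label $\gamma$. Atoms are comparable only to themselves, so $e(h(v'))=\gamma^\bot$. By genericity $h(v')$ belongs to the axiom of $h(v)$. It differs from $h(v)$, by injectivity in case (a) and because $\gamma\neq\gamma^\bot$ in case (b). This is (M3).
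\end{proof}

\subsection{Main result}

\begin{defin}
A set $L\subseteq\Nat$ is \emph{$n$-lacunary} if every $m\in L$ satisfies
\[
m>n\Bigl(1+\sum_{m'\in L,\ m'<m}m'\Bigr).
\]
A term is \emph{$L$-heterogeneous} if the arities of its $!$-ports are pairwise distinct elements of $L$.
\end{defin}

The positive half of the main theorem rests on the first of the following propositions, and the negative half on the other two.

\begin{prop}\label{prop:key}
Let $R,R'$ be PS with at most $n$ ports, and let $L$ be $n$-lacunary. If $R$ and $R'$ have a common $L$-heterogeneous term, then $R\simeq R'$.
\end{prop}

\begin{prop}\label{prop:decr}
If $\Sigma$ contains a decreasing rule, there are proof-nets $R\not\simeq R'$ of the same sequent such that $\sem R_{K,\Sigma}=\sem{R'}_{K,\Sigma}$ for every $K$.
\end{prop}

\begin{prop}\label{prop:lower}
For infinitely many $n$ there are proof-nets $R\not\simeq R'$ of the same sequent, with $n$ ports each, such that $\sem R$ and $\sem{R'}$ have the same $K$-points for $K=\{k\in\Nat\mid k\leq 2^{n^{1/28}}\}$.
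\end{prop}

\begin{thm}\label{thm:main}
Let $K\subseteq\Nat$ and let $\Sigma$ be a set of rules. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ is infinite and no rule of $\Sigma$ is decreasing;
\item[(ii)] for all PS $R,R'$, if $\sem R_{K,\Sigma}=\sem{R'}_{K,\Sigma}$ then $R\simeq R'$;
\item[(iii)] the implication in {\rm(ii)} holds for any two proof-nets of the same sequent.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Propositions~\ref{prop:decr} and~\ref{prop:lower}.

Assume (i) and $\sem R_{K,\Sigma}=\sem{R'}_{K,\Sigma}$. Let $n$ bound the numbers of ports of $R$ and $R'$, and choose an infinite $n$-lacunary set $L\subseteq K$. The PS $R$ has $L$-heterogeneous terms: build an expansion from the root, using a fresh element of $L$ at each instance. Let $t$ be such a term \emph{of least weight}.

The result of a generic experiment of $t$ is a $K$-point of $\sem R$, so it belongs to $\sem{R'}_{K,\Sigma}$. By Fact~\ref{fact:rules} and Lemma~\ref{lem:morphism}(a), some term $t'$ of $R'$ has an injective morphism to $t$. This morphism preserves $!$-ports and their arities, so $t'$ is $L$-heterogeneous too. The same argument, with $R$ and $R'$ exchanged, gives an $L$-heterogeneous term $t''$ of $R$ with an injective morphism to $t'$. Hence
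\[
\|t\|\leq\|t''\|\leq\|t'\|\leq\|t\|.
\]
By Fact~\ref{fact:weight} we have $t'\simeq t$, and Proposition~\ref{prop:key} gives $R\simeq R'$.
\end{proof}

For $?$-connected PS, much less of the model is needed.

\begin{prop}\label{prop:core}
Let $R,R'$ be $?$-connected and let $k\geq2$. If there are morphisms $R'[k]\to R[k]$ and $R[k]\to R'[k]$, then $R\simeq R'$.
\end{prop}

\begin{thm}\label{thm:scott}
Assume that $A$ is polarized, that $K$ contains some $k\geq2$, and that no rule of $\Sigma$ is erasing. If $R,R'$ are $?$-connected and $\sem R_{K,\Sigma}=\sem{R'}_{K,\Sigma}$, then $R\simeq R'$.
\end{thm}

\begin{proof}
The result of a generic experiment of $R[k]$ belongs to $\sem{R'}_{K,\Sigma}$. By Fact~\ref{fact:rules} and Lemma~\ref{lem:morphism}(b), some term of $R'$ has a morphism to $R[k]$. By (M2) all its $!$-ports have arity $k$, so it is $R'[k]$. Exchange $R$ and $R'$, and apply Proposition~\ref{prop:core}.
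\end{proof}

In the typed model each propositional variable $X$ denotes a set $|X|$. Take for $A$ the disjoint union of the sets $|X|\times\{+,-\}$, with the involution that exchanges the signs. Every formula then denotes a subset of $D$. Experiments are required to respect types, and closures are taken within these subsets.

\begin{prop}\label{prop:atoms}
If $|X|$ is finite, there are proof-nets $R\not\simeq R'$ of the same sequent, in the single variable $X$, with the same typed relational interpretation.
\end{prop}

\begin{cor}\label{cor:typed}
The typed semantics given by $K$, $\Sigma$ and the sets $|X|$ is injective for $MELL$ if and only if $K$ and all the sets $|X|$ are infinite and no rule of $\Sigma$ is decreasing. When all the sets $|X|$ are infinite, injectivity holds or fails as follows:
\begin{center}
\begin{tabular}{l|cccc}
 & relational & affine & relevant & Scott\\ \hline
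$MELL$ & yes & yes & no & no\\
$MELL$ without weakenings and $\bot$ & yes & yes & yes & yes
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
By invariance under cut-elimination it suffices to consider normal forms. If the sets $|X|$ are infinite, the generic experiments in the proofs of Theorems~\ref{thm:main} and~\ref{thm:scott} can be chosen well typed. These proofs then apply unchanged, and Fact~\ref{fact:conn} gives the second row. The negative statements follow from Propositions~\ref{prop:decr}, \ref{prop:lower} and~\ref{prop:atoms}: the nets built for the first two have no axioms, and all points used in their proofs are well typed.
\end{proof}

\begin{remark}
For the relational model, \cite{dC18} proves that the inclusion $\sem R\subseteq\sem{R'}$ already implies $R\simeq R'$. In Theorem~\ref{thm:main} both inclusions are needed. Indeed, the affine interpretation of the proof of $\vdash 1,?\bot$ by weakening contains that of the proof by dereliction.

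We do not know whether a fixed finite interpretation of the variables suffices without weakenings and $\bot$. We do not claim that the bound in Proposition~\ref{prop:lower} is optimal.
\end{remark}

\section{Proof of Proposition~\ref{prop:key}}\label{sect:key}

Since $L$ is $n$-lacunary, an integer has at most one expression $w_0+\sum_{m\in L}w_m m$ with all coefficients in $\{0,\dots,n\}$. We call $w_m$ its \emph{digit at $m$}. Every element of $L$ exceeds $n$.

Let $T,T'$ be expansions of $R,R'$ that give the common term. We show that $U_{j-1}(T)\simeq U_{j-1}(T')$ implies $U_j(T)\simeq U_j(T')$. For large $j$ this gives $R\simeq R'$.

Put $U=U_{j-1}(T)$. In this section, copies and instances are those of the root and of the boxes of height $\geq j$. So the instances are the open ports of $U$, and their arities $m_i$ are distinct elements of $L$. A notion is \emph{intrinsic} if it can be defined from $U$, $L$ and $n$, without reference to $R$ or $T$.

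\begin{fact}\label{fact:count}
Let $E$ be a finite set whose elements have homes, and let $x_0$ be a copy. Suppose that every home is $x_0$ or a descendant of $x_0$, and that no copy is the home of more than $n$ elements. Suppose also that, for each instance $i$ whose copies are proper descendants of $x_0$, all copies of $i$ are the home of the same number $w_i$ of elements. Put $w_i=0$ for the other instances. Then $w_i$ is the digit of $|E|$ at $m_i$.
\end{fact}

\begin{proof}
We have $|E|=w_0+\sum_i w_im_i$, where $w_0$ counts the elements with home $x_0$.
\end{proof}

\subsection{The innermost instances}

Let $I$ be the set of instances of boxes of height exactly $j$. Apply Fact~\ref{fact:count} to the set of open ports, with $x_0$ the root. For an instance $i$ of a box $b$, the number $w_i$ counts the children of $b$ of height $\geq j$. It vanishes exactly when $i\in I$. So $I$ is intrinsic.

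If $y$ is a copy of a box $b$ of height $j$, the ports with home $y$ form the set $\{y\}\times b$, which we identify with $y$. Let $Z$ be the set of ports $(x,q)$ such that $q$ is the target of a door of a box of height $j$. Any box containing such a $q$ strictly contains that box. Thus no port of $Z$ lies in a copy of an instance in $I$.

Apply Fact~\ref{fact:count} to the premises of a port $u$, with $x_0$ the home of $u$. Since every instance has at least one copy, $u$ belongs to $Z$ exactly when its arity has a nonzero digit at $m_i$ for some $i\in I$. So $Z$ is intrinsic.

\subsection{Pieces}

Consider the graph on the ports of $U$ that joins partners, joins any two ports of a common box, and joins each port to its target unless the target is in $Z$. A \emph{piece} is a connected component of this graph that has at most $n$ ports and contains neither a conclusion nor a port of $Z$. A piece is closed under premises. It has at least one \emph{exit}, that is, a port with target in $Z$.

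Two pieces are \emph{twins} if some bijection between them preserves sorts, premises, sides, axioms and boxes, and sends each exit to an exit with the same target. Pieces and their classes of twins are intrinsic.

\begin{lem}\label{lem:pieces}
Let $i\in I$. Every copy of $i$ is a union of pieces. For each class $c$ of twins, the number of pieces of $c$ in this copy is the digit of $|c|$ at $m_i$.
\end{lem}

\begin{proof}
A copy of $i$ has at most $n$ ports and contains no conclusion and no port of $Z$. Its doors have their targets in $Z$, so no edge of the graph leaves it. This proves the first assertion.

All ports of a piece have the same home. Indeed, partners and ports of a common box share their home. If a port and its target $u$ have different homes, then $u$ has more than $n$ premises, and so $u$ lies in no piece.

The exits of the pieces of $c$ have a common set of targets. The homes of these targets lie on the path from the root to the home of any piece of $c$. Let $x_0$ be the deepest of them.

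Suppose that $\{y\}\times P$ is a piece of $c$ with $y\neq x_0$, and let $y'$ be another copy of the same instance as $y$. Membership in $Z$ depends only on the origin, and every instance has at least one copy. Hence $\{y'\}\times P$ is a piece too. Its exits have the same targets, because $y$ and $y'$ have the same proper ancestors. So it belongs to $c$.

Therefore Fact~\ref{fact:count} applies to $c$ and $x_0$. As $x_0$ is the home of a port of $Z$, it is not a copy of $i$. So either the copies of $i$ are proper descendants of $x_0$, or they contain no piece of $c$. In both cases each of them contains $w_i$ pieces of $c$.
\end{proof}

\subsection{Rebuilding the boxes}

Identify $U_{j-1}(T')$ with $U$. The sets $I$ and $Z$ and the classes of twins are the same for $T$ and $T'$. For each $i\in I$, number its copies from $1$ to $m_i$, both in $T$ and in $T'$.

By Lemma~\ref{lem:pieces}, each class $c$ has a permutation that, for all $i\in I$ and $l\leq m_i$, sends the pieces in the $l$-th copy of $i$ in $T$ onto those in the $l$-th copy of $i$ in $T'$. Choose bijections between twins that realize these permutations, and extend them by the identity outside the pieces. This is an automorphism of $U$ which carries the $l$-th copy of $i$ in $T$ onto the $l$-th copy of $i$ in $T'$.

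Now $U_j(T)$ is obtained from $U$ by declaring the first copy of each $i\in I$ to be a box and deleting the other copies. The same holds for $T'$. Hence $U_j(T)\simeq U_j(T')$.\qed

\section{Proof of Proposition~\ref{prop:core}}\label{sect:core}

For a copy $x$ in the expansion defining $R[k]$, let $V_x$ be the set of ports whose home is $x$ or a descendant of $x$.

\begin{lem}\label{lem:tight}
If $R$ is $?$-connected and $k\geq1$, the only idempotent morphism $f:R[k]\to R[k]$ is the identity.
\end{lem}

\begin{proof}
Let $F$ be the set of fixed points of $f$. It contains the conclusions, and it is closed under targets, under partners, and under premises of $\otimes$- and $\parr$-ports. It is closed under premises of $!$-ports, since an idempotent permutation is the identity. If a $?$-port of $F$ has a premise $v$, it has the premise $f(v)\in F$.

We show, starting from the leaves of the expansion, that for every copy $x$ other than the root, $V_x$ is contained in $F$ or disjoint from $F$. Let $x$ be a copy of $b$, and assume the claim for the children of $x$. For a child $y$ over $b'$, we have $V_y\subseteq F$ exactly when $(x,o_{b'})\in F$. So whether a port of $V_x$ belongs to $F$ depends only on its origin.

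Let $P\subseteq b$ be the set of origins of the ports of $V_x\cap F$. Choose a switching $s$ in which every $?$-port of $P$ of nonzero arity selects a premise in $P$. No edge of $G_s$ joins $P$ to $b\setminus P$. If $b$ is a box, connectedness gives $P=\emptyset$ or $P=b$, which is the claim. If $b$ is the root, then $P$ contains the conclusions, so $P$ contains all ports. Hence $f$ is the identity.
\end{proof}

For $k=2$ the next lemma is due to Guerrieri, Pellissier and Tortora de Falco~\cite{GPT}. We give a short proof by the reflection principle.

\begin{lem}\label{lem:reflect}
If $R,R'$ are $?$-connected, $k\geq2$ and $R[k]\simeq R'[k]$, then $R\simeq R'$.
\end{lem}

\begin{proof}
Regard $R[k]$ as a graph in which each port is joined to its target and to its partner. Let $v_1\neq v_2$ be premises of a $!$-port, with homes $x_1,x_2$ over a box $b$. The set $V_{x_1}$ is connected, because it is a union of subgraphs isomorphic to $b$ that all contain $v_1$. No edge joins $V_{x_1}$ to $V_{x_2}$, and some automorphism $\sigma$ exchanges these two sets, sends $v_1$ to $v_2$, and fixes all ports outside them.

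Given a walk from $v_1$ that leaves $V_{x_1}$, apply $\sigma$ to its part before the first exit. This is a bijection onto the walks from $v_2$ that leave $V_{x_2}$, and it preserves length and endpoint. Hence a port $u$ belongs to $V_{x_1}$ if and only if, for some $\ell$, there are more walks of length $\ell$ from $v_1$ to $u$ than from $v_2$ to $u$.

So every isomorphism $R[k]\simeq R'[k]$ preserves the sets $V_x$. One recovers $R$ by going through the instances from the root on, keeping one set $V_x$ for each, declaring it a box, and deleting the others. The corresponding choices in $R'[k]$ recover $R'$.
\end{proof}

Now let $h:R'[k]\to R[k]$ and $h':R[k]\to R'[k]$ be morphisms. Some positive power of $hh'$ is idempotent, hence is the identity by Lemma~\ref{lem:tight}. So $h'$ is injective, and by symmetry so is $h$. Fact~\ref{fact:weight} gives $R[k]\simeq R'[k]$, and Lemma~\ref{lem:reflect} concludes.\qed

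\section{Proofs of Propositions~\ref{prop:decr}, \ref{prop:lower} and~\ref{prop:atoms}}\label{sect:counter}

All PS in this section have a conclusion of sort $1$ and a conclusion $H$ of sort $?$. For every box $b$, the premise of $o_b$ is a $1$-port, and $o_b$ is the left premise of a $\otimes$-port whose right premise is a $\bot$-port and whose target is $H$. We leave these ports implicit below.

This arrangement allows boxes to be placed side by side without the mix rule: from $\vdash\Gamma$ and $\vdash 1,?\Delta$ one derives $\vdash\Gamma,?(!1\otimes\bot),?\Delta$. Starting from $\vdash 1$ inside each box and outside all boxes, one sees in this way that all our examples are proof-nets.

\subsection{Decreasing rules}

Let $(a,b)\in\Sigma$ with $a>b$. The inequalities for $(a+1,b+1)$ are special cases of those for $(a,b)$, so we may assume $b\geq1$. Put $p=a-b$ and $u=2p$. Call a box a \emph{leaf} if it contains no other box. The maximal boxes of $R$ and $R'$ are:
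\begin{itemize}
\item $ab$ leaves;
\item a box $z$ whose children are $24ub$ \emph{middle} boxes, each containing $4u$ leaves;
\item two \emph{special} boxes, which contain $u$ and $3u$ leaves in $R$, and $2u$ leaves each in $R'$.
\end{itemize}
Clearly $R\not\simeq R'$. A term has a unique experiment, whose result is determined by the multiset $M$ of the numbers $m_i$: the label of $H$ is $(-,[\overline m\mid m\in M])$, where
\[
\overline m=(+,(+,m[(+,\ast)]),(-,\ast)).
\]
Write $M'\preceq M$ when the corresponding results are related by $\preceq_\Sigma$. We use three observations.
\begin{itemize}
\item[(1)] For every term of $R$ or $R'$, we have $|M|\equiv ab+3\pmod p$.
\item[(2)] If $\nu$ occurs at least $b$ times in $M$ and $p$ divides $s\geq0$, then $M+s[\nu]\preceq M$.
\item[(3)] We have $\overline m\preceq_\Sigma\overline{m+p}$ for $m\geq b$. So $\Nat$ splits into $a$ increasing chains: $b$ singletons and $p$ arithmetic progressions.
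\end{itemize}

Take an expansion of one of the two nets, with multiset $M$. It suffices to find an expansion of the other net whose multiset $M'$ uses only numbers occurring in $M$ and satisfies $M'\preceq M$.

Let $m_0$ be the number of copies of $z$, let $m_1,m_2$ be those of the special boxes, and put $\mu=\max(m_1,m_2)$. If $m_1=m_2$, the special boxes produce $4u\mu$ instances of leaves in either net, and we can take $M'=M$. So assume $m_1\neq m_2$. The special boxes then produce at most $4u\mu-u$ instances of leaves. Let $\ell$ be the largest number carried by a special or middle instance.

\smallskip
\emph{Case $\ell\leq 2m_0$.} Then $m_0\geq1$, and the $24ubm_0$ middle instances carry at most $3m_0$ different numbers. So some number $\nu$ is carried by at least $b$ of them. In the other net, give both special boxes $\nu$ copies. If $\nu<\mu$, also raise one middle instance from $\nu$ to $\mu$. Keep the numbers of $z$ and of the other middle instances.

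The total number of instances of leaves increases by at least $u\geq2$. Assign to these instances the old numbers of the leaves, then whichever of $m_1,m_2$ has not been placed on a middle instance, and then $\nu$ as often as needed. We get $M'=M+s[\nu]$ with $s\geq0$, and $M'\preceq M$ by (1) and (2).

\smallskip
\emph{Case $\ell>2m_0$.} By (3), some $b$ of the $ab$ maximal leaves carry numbers $\nu=\nu_1\leq\dots\leq\nu_b$ in a common chain. In the other net, give these $b$ leaves the number $\nu$. Exchange the number $m_0$ of $z$ with the number $\ell$ of a special or middle instance. This creates $24ub(\ell-m_0)\geq12u\ell$ new middle instances.

There were at most $8u\ell$ instances of leaves under the special boxes and under the instance that carried $\ell$. Move their numbers to new middle instances. All other old instances keep their numbers, and all instances still without a number receive $\nu$. Then
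\[
M'=M-[\nu_1,\dots,\nu_b]+(b+s)[\nu]\quad\text{for some }s\geq0.
\]
By (1), (2) and (3), we have $M'\preceq M-[\nu_1,\dots,\nu_b]+b[\nu]\preceq M$. This proves Proposition~\ref{prop:decr}.\qed

\subsection{The number of copies}

We use further conclusions $C^0,C^1,C_1,C_2,\dots$ of sort $?$, and define \emph{components} $P_j^0$ and $P_j^1$ by induction on $j$. The component $P^\varepsilon_0$ is a $\bot$-port with target $C^\varepsilon$.

For $j\geq1$, consider the multigraph on $\{1,2,3,4\}$ formed by the three perfect matchings
\[
E_1=\{12,34\},\qquad E_2=\{12,34\},\qquad E_3=\{23,41\}.
\]
For $P_j^0$ give colour $1$ to the edges of $E_3$, and for $P_j^1$ give colour $1$ to the edges of $E_2$. The other edges have colour $0$. The component $P_j^\varepsilon$ has four $?$-ports $u_1,\dots,u_4$ with target $C_j$, and one maximal box for each of the six edges. The box of an edge $vw$ of colour $c$ contains two $\bot$-ports with targets $u_v$ and $u_w$, eight components $P_{j-1}^c$, and four components $P_{j-1}^{1-c}$.

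Let $R_j(x,y)$ be the proof-net with conclusions $1,H,C^0,C^1,C_1,\dots,C_j$ that consists of $x$ components $P^0_j$ and $y$ components $P^1_j$.

After the conclusions are removed, and if boxes are counted as connected, these components are the connected components of the net. So isomorphisms permute them. Moreover $P^0_j$ and $P^1_j$ are not isomorphic over the conclusions. This is clear for $j=0$. For $j\geq1$, the induction hypothesis shows that isomorphisms preserve the colour of a box, and parallel edges have equal colours in $P^0_j$ but not in $P^1_j$. Hence $R_j(x,y)$ determines $(x,y)$.

\begin{lem}\label{lem:convert}
Let $M\geq2^{18}$ and $x,y\geq M$, and let $r\in4\mathbb Z$ with $|r|\leq M/4$. Every term of $R_j(x,y)$ with fewer than $M^{(7/6)^j}$ ports is a term of $R_j(x-r,y+r)$.
\end{lem}

\begin{proof}
By induction on $j$. For $j=0$ there is no such term. Let $j\geq1$ and $r>0$; the case $r<0$ is the same with $P_j^0$ and $P_j^1$ exchanged.

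The expansion gives each component a vector in $\Nat^6$, which lists the numbers of copies of its maximal boxes. Let $S_c$ be the total number of copies of maximal boxes of colour $c$, and put $S=S_0+S_1$. The term is determined by:
\begin{itemize}
\item[(a)] the multiset of the numbers of copies of the maximal boxes;
\item[(b)] the multiset of the arities of the premises of $C_j$;
\item[(c)] a term of $R_{j-1}(x',y')$, where $x'=8S_0+4S_1$ and $y'=4S_0+8S_1$.
\end{itemize}

Suppose first that the components $P_j^0$ include $r/4$ disjoint quadruples, each made of four components with the same vector. Replace each quadruple by four components $P^1_j$, one for each vertex $v$. In the component for $v$, give both edges of colour $1$ the number of the old edge of colour $1$ at $v$. In the same way, give the two matchings of colour $0$ the numbers of the two old edges of colour $0$ at $v$.

All four $?$-ports of this component then have the old arity of $u_v$. Each old edge has its number used twice for each of its two ends, hence four times, always with its own colour. So (a), (b), $S_0$ and $S_1$ are unchanged, and we obtain the same term from $R_j(x-r,y+r)$.

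Otherwise, remove a maximal family of such quadruples. It involves fewer than $r$ components, and each vector occurs at most three times among the remaining components $P_j^0$. Put $\lambda=\lfloor(M/12)^{1/6}\rfloor$. As $M^{1/6}\geq8$, we have $\lambda\geq M^{1/6}/2$. At most $r+3\lambda^6\leq M/2$ components $P_j^0$ have all their entries below $\lambda$. Hence $S\geq\lambda M/2$, and
\[
M':=4S\geq M^{7/6}.
\]

Choose the $r$ components $P^0_j$ whose vectors have the smallest sums. These sums add up to at most $rS/x\leq S/4$. Turn these components into components $P_j^1$ by changing the colours and keeping the vectors. This leaves (a) and (b) unchanged, and replaces $(S_0,S_1)$ by $(S_0-\delta,S_1+\delta)$ with $|\delta|\leq S/4$. So $(x',y')$ becomes $(x'-4\delta,y'+4\delta)$.

We have $x',y'\geq M'$ and $|4\delta|\leq M'/4$, and the term in (c) has fewer than $M^{(7/6)^j}\leq (M')^{(7/6)^{j-1}}$ ports. By induction it is a term of $R_{j-1}(x'-4\delta,y'+4\delta)$, which concludes the proof.
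\end{proof}

Take $M=2^{18}$, $R=R_d(M+4,M)$ and $R'=R_d(M,M+4)$. Then $R\not\simeq R'$, and by Lemma~\ref{lem:convert} they have the same terms with fewer than $2^{18(7/6)^d}$ ports.

The number $s_j$ of ports of $P^\varepsilon_j$ satisfies $s_0=1$ and $s_j=40+72s_{j-1}$. So $R$ and $R'$ have the same number $n=\Theta(72^d)$ of ports. A term in which all $m_i$ are at most $k=2^{n^{1/28}}$ has at most $nk^d$ ports. Since $(7/6)^{28}>72$,
\[
\log_2(nk^d)=O\bigl(d\,72^{d/28}\bigr)=o\bigl((7/6)^d\bigr).
\]
For large $d$, all such terms are therefore common to $R$ and $R'$. This proves Proposition~\ref{prop:lower}.\qed

\subsection{Finitely many atoms}

We use a parity gadget, in the spirit of~\cite{CFI}. Let $r\geq3$ exceed the cardinality of $|X|$. The gadget has a conclusion of sort $?$ with $r$ premises, its \emph{cells}. The $i$-th cell is a tree of $\parr$-ports, of a fixed shape, that combines $?$-ports $u_{i,1},\dots,u_{i,r}$ and one more port $p_i$. For each even permutation $\pi$ of $\{1,\dots,r\}$ there is a box containing $r$ $\bot$-ports, with targets $u_{\pi(1),1},\dots,u_{\pi(r),r}$. A permutation of the cells extends to an automorphism of the gadget exactly when it is even.

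Take two gadgets. In the first, $p_i$ is a $\otimes$-port whose premises are an $\ax$-port of type $X$ and a $\bot$-port. In the second, $p_i$ is an $\ax$-port of type $X^\bot$. For a permutation $\sigma$, let $R_\sigma$ be obtained by linking the $i$-th cell of the first gadget to the $\sigma(i)$-th cell of the second by an axiom. It is a proof-net, because from $\vdash\Gamma$ one derives $\vdash\Gamma,X\otimes\bot,X^\bot$. We have $R_\sigma\simeq R_\tau$ if and only if $\sigma$ and $\tau$ have the same sign.

In a typed experiment of a term of $R_\sigma$, two of the $r$ axioms carry the same labels. Exchanging their ports of type $X^\bot$ gives an experiment, with the same result, of a term of some $R_\tau$ with $\tau$ of the opposite sign. So the two isomorphism classes have the same interpretation. This proves Proposition~\ref{prop:atoms}.\qed

\end{document}
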